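# The three types of irreducible spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type (real, complex or quaternionic) of an irreducible representation of the infinite-dimensional Clifford algebra is computed by an explicit rule modulo 4. We find all the Gårding–Wightman measures and multiplicities that carry each type. For a nonatomic measure, the spinors of a given type and multiplicity cannot be classified up to equivalence by countable structures. Up to automorphisms of the real algebra, however, the type is their only invariant. The determination of the types that occur, and the classification up to automorphisms, are carried out for every separable unital real C\*-algebra.

**Table of contents**

1. Introduction
2. Spinors and cocycles
3. The Cartan–Dirac rule
4. The types over a given measure
5. The types of a real C\*-algebra
6. Type as a complete invariant

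## 1. Introduction

Let $A$ be the real C\*-algebra generated by elements $e_1,e_2,\dots$ with
$$e_k^*=-e_k,\qquad e_k^2=-1,\qquad e_ke_l=-e_le_k\quad(k\ne l).$$
It is the completed Clifford algebra of a separable infinite-dimensional real Hilbert space. Its complexification $B$ is the algebra of the Canonical Anticommutation Relations. An irreducible representation of $B$ is of *real* or *quaternionic type* if $A$ commutes with an antiunitary operator of square $1$ or $-1$, respectively. Otherwise it is of *complex type*.

Gårding and Wightman [GW] described the representations of $B$ by a measure $\mu$ on $\mathbb Z_2^\infty$, a multiplicity $\nu$ and a cocycle $c$. Write $\check\mu,\check\nu$ for the result of exchanging $0$'s and $1$'s. Galina, Kaplan and Saal proved that a real or quaternionic structure exists exactly when $\check\mu\sim\mu$, $\check\nu=\nu$, and a certain system of functional equations has a measurable solution ([GKS, Theorems 3.2 and 3.10]; see also [GKS1], [GKS2]). They gave standard forms for such structures, and families of irreducible examples with Haar measure and $\nu=1$.

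Their theorem leaves one to decide whether the equations are solvable. It does not say which pairs $(\mu,\nu)$ carry irreducible spinors of each type, or how spinors of the same type are related. We settle these three questions.

First, to any unit vector in an irreducible module and any monomial $e_I$ we attach a number $m_I$, the decreasing limit of the trace norms of explicit finite matrices. *The type is complex if all the $m_I$ vanish. If some $m_I\neq0$, the type is real for $|I|\equiv0,3$ and quaternionic for $|I|\equiv1,2$ modulo $4$* (Theorem 3.2). No equation has to be solved. The classical rule of Cartan and Dirac is the finite case of this one.

Secondly, *every nonatomic ergodic $\mu$ with $\check\mu\sim\mu$ carries irreducible spinors of all three types in every multiplicity $\nu=1,2,\dots,\infty$. All other ergodic measures carry only the complex type* (Theorem 4.1). Even with a nonatomic $\mu$, the multiplicity and the type all fixed, the spinors admit no classification by countable structures.

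Thirdly, *the irreducible spinors form exactly three orbits under the automorphisms of $A$, one for each type.* This is a case of a general fact. For any separable unital real C\*-algebra and any primitive ideal of its complexification, we determine which types occur with that kernel (Theorem 5.1). We then show that *kernel and type classify irreducible representations up to approximately inner automorphisms* (Theorem 6.1). One consequence is that every countably infinite group with infinite conjugacy classes has irreducible unitary representations of all three types.

Much is known when types are disregarded, and we borrow from it.

- Golodets [Go] studied irreducible and factor representations in the Gårding–Wightman picture. The density of cohomology classes of hyperfinite actions is classical [PS].
- Turbulence is due to Hjorth [Hj]. It is applied to cocycles in [Ke2], and to the whole dual of a C\*-algebra not of type I in [KLP] and [F]. Lupini [L] has recently shown that all such duals of separable nuclear algebras are Borel-definably isomorphic.
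- The trace norms of §3 are Uhlmann's fidelities [U1], which he applied to conjugate states in [U2].
- The complex analog of Theorem 6.1 is due to Powers [Po] for UHF algebras and to Kishimoto, Ozawa and Sakai [KOS] in general. Our proof follows the scheme of [FKK] and [KOS]. Versions equivariant under finite groups of linear automorphisms appear in [O2] and [MS].

As for types, Rosenberg [R] develops their theory with emphasis on algebras of type I, and Ogata [O1] uses the square of the antiunitary as an invariant of spin chains. We know of no earlier source for the four theorems above.

## 2. Spinors and cocycles

Let $X=\mathbb Z_2^\infty$. Let $\Delta$ be the subgroup generated by the coordinate vectors $\delta^k$, and $\Delta_n$ the one generated by $\delta^1,\dots,\delta^n$. Put $\check x=x+(1,1,\dots)$.

Fix a probability measure $\mu$ on $X$, quasi-invariant and ergodic under $\Delta$, and fix $\nu\in\{1,2,\dots,\infty\}$. Let $K$ be $\mathbb C^\nu$ or $\ell^2$, with its usual conjugation, and let $V=L^2(X,\mu;K)$. The measurable functions $X\to U(K)$ form a Polish group $\mathcal G$ in the strong operator topology of $V$.

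A *cocycle* is a sequence $c=(c_k)$ in $\mathcal G$ such that, almost everywhere,
$$c_k(x)^*=c_k(x+\delta^k),\qquad c_k(x)c_l(x+\delta^k)=c_l(x)c_k(x+\delta^l).\tag{2.1}$$
Equivalently, $c_k(x)=c(x,x+\delta^k)$, where $c(x,y)$ is defined for $x+y\in\Delta$ and $c(x,y)c(y,z)=c(x,z)$. The cocycles form a closed subset $\mathcal C$ of $\mathcal G^{\mathbb N}$. We write $c\equiv_n c'$ if $c_k=c'_k$ for all $k\le n$.

Put
$$Z_kf(x)=(-1)^{x_k}f(x),\qquad T_kf(x)=c_k(x)\sqrt{\frac{d\mu(x+\delta^k)}{d\mu(x)}}\,f(x+\delta^k),$$
and define a representation of $B$ on $V$ by
$$\pi_c(e_{2k-1})=-iZ_1\cdots Z_{k-1}T_k,\qquad \pi_c(e_{2k})=Z_1\cdots Z_kT_k.\tag{2.2}$$

By [GW], every irreducible representation of $B$ is equivalent to one of these. Ergodicity of $\mu$ and constancy of $\nu$ are forced, because invariant subsets of $X$ give invariant subspaces. The class of $\mu$ and the number $\nu$ are the joint spectral invariants of the $Z_k$.

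For each $b\in B$, the map $c\mapsto\pi_c(b)$ is strongly continuous. The group $\mathcal G$ acts continuously on $\mathcal C$ by
$$(u\cdot c)_k(x)=u(x)c_k(x)u(x+\delta^k)^{-1},$$
and $\pi_{u\cdot c}=u\pi_cu^{-1}$.

An operator commuting with all the $Z_k$ acts pointwise. Hence, by ergodicity, a *scalar* cocycle has $\pi_c(B)'=1\otimes\mathcal L(K)$ and $\pi_c(B)''=\mathcal L(L^2(\mu))\otimes1$.

By (2.2), an antiunitary $S$ commutes with $A$ if and only if
$$SZ_k=-Z_kS,\qquad ST_k=(-1)^kT_kS\qquad\text{for all }k.\tag{2.3}$$
The first relation implies $SvS^{-1}=\check v$ for every bounded real Borel function $v$, where $\check v(x)=v(\check x)$. In particular it forces $\check\mu\sim\mu$.

When $\check\mu\sim\mu$, we replace $\mu$ by $(\mu+\check\mu)/2$ and so assume $\check\mu=\mu$. We then have the standard forms of [GKS]. Define characters $\chi^\pm$ of $\Delta$ by $\chi^\pm(\delta^k)=(-1)^k$, with the single exception $\chi^-(\delta^1)=1$. Put
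$$\mathcal C^\pm=\{c\in\mathcal C:\ \overline{c(\check x,\check y)}=\chi^\pm(x+y)\,c(x,y)\},\qquad
\mathcal G^\pm=\{u\in\mathcal G:\ \overline{u(\check x)}=u(x)\}.$$
These sets are closed, and $\mathcal G^\pm$ preserves $\mathcal C^\pm$.

Let $S_0f(x)=\overline{f(\check x)}$. By (2.3), $S_0$ is an invariant real structure for $c\in\mathcal C^+$, and $Z_1S_0$ is an invariant quaternionic structure for $c\in\mathcal C^-$.

Each $\mathcal C^\pm$ contains a scalar cocycle $c^\pm$, constructed as in [GKS]. Split the infinite set $\{k:\chi^\pm(\delta^k)=-1\}$ into pairs $\{k,l\}$. On each pair put $c^\pm_k(x)=(-1)^{x_l}$ and $c^\pm_l(x)=(-1)^{x_k}$. Put $c_k^\pm=1$ for the remaining indices.

To treat the three types together we also set, for any $\mu$,
$$\mathcal C^0=\mathcal C,\qquad \mathcal G^0=\mathcal G,\qquad c^0=1.$$

## 3. The Cartan–Dirac rule

For a finite set $I$ of indices, let $e_I$ be the product of the $e_k$, $k\in I$, in increasing order. It is unitary, and
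$$e_I^2=(-1)^{|I|(|I|+1)/2}.$$
The $e_I$ with $I\subset\{1,\dots,2n\}$ form a basis of a subalgebra $B_n\cong M_{2^n}(\mathbb C)$, orthogonal for the trace.

Let $f$ be a unit vector in a $B$-module $V$. Define elements of $B_n$ by
$$\rho_n=2^{-n}\sum_{J\subset\{1,\dots,2n\}}\langle e_Jf,f\rangle\,e_J^*,\qquad
\bar\rho_n=2^{-n}\sum_{J\subset\{1,\dots,2n\}}\overline{\langle e_Jf,f\rangle}\,e_J^*.$$
These are the density matrices of $f\in V$ and of the corresponding vector $\bar f$ in the conjugate module $\bar V$. With $\|\cdot\|_1$ the trace norm of $M_{2^n}(\mathbb C)$, put
$$m_I=\lim_{n\to\infty}\big\|\rho_n^{1/2}\,e_I\,\bar\rho_n^{1/2}\big\|_1,\tag{3.1}$$
where $2n\geq\max I$. For $\pi_c$, the $n$-th term involves only $\mu$, $f$ and $c_1,\dots,c_n$, and is continuous in $c$.

**Theorem 3.2.** *The sequence in (3.1) is nonincreasing. If $V$ is irreducible, then for any unit vector $f$:*

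1. *$V$ is of complex type if and only if $m_I=0$ for all $I$;*
2. *$V$ is of real type if and only if $m_I>0$ for some $I$ with $|I|\equiv0,3\pmod4$;*
3. *$V$ is of quaternionic type if and only if $m_I>0$ for some $I$ with $|I|\equiv1,2\pmod4$.*

*Proof.* Let $\mathcal T_n$ be the set of antilinear contractions of $V$ commuting with $e_1,\dots,e_{2n}$. These are the contractive $B_n$-maps $\bar V\to V$. We claim, as in [U1], that
$$\big\|\rho_n^{1/2}e_I\bar\rho_n^{1/2}\big\|_1=\max_{T\in\mathcal T_n}|\langle Te_If,f\rangle|.\tag{3.3}$$

Identify the $B_n$-modules $V$ and $\bar V$ with spaces of Hilbert–Schmidt operators into $\mathbb C^{2^n}$, on which $B_n$ acts by left multiplication. Then $f,\bar f$ become operators $\xi,\zeta$ with $\xi\xi^*=\rho_n$ and $\zeta\zeta^*=\bar\rho_n$. The contractive module maps are the right multiplications by contractions $t$. So the right side of (3.3) is
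$$\max_t|\operatorname{Tr}(\xi^*e_I\zeta t)|=\|\xi^*e_I\zeta\|_1.$$
The polar decompositions of $\xi$ and $\zeta$ turn this into the left side.

The sets $\mathcal T_n$ decrease and are compact in the weak operator topology. Hence the sequence is nonincreasing, and $m_I$ is the maximum of $|\langle Te_If,f\rangle|$ over all antilinear contractions $T$ commuting with $A$.

Let $V$ be irreducible. By Schur's lemma, either the only such $T$ is $0$, or they are all multiples of one antiunitary $S$ with $S^2=\epsilon=\pm1$. In the first case the type is complex and all the $m_I$ vanish.

In the second case $m_I=|\beta_I|$, where $\beta_I=\langle Se_If,f\rangle$. Some $\beta_I$ is nonzero, since the vectors $Se_If$ span a dense subspace. Moreover
$$\beta_I=\langle Sf,S^2e_If\rangle=\epsilon\,\langle Se_I^*f,f\rangle=\epsilon\,(-1)^{|I|(|I|+1)/2}\,\beta_I.$$
Thus $m_I>0$ forces $\epsilon=(-1)^{|I|(|I|+1)/2}$. ∎

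The same proof applies when there are only $2m$ generators, with $n=m$. If $f$ is the vacuum, then $\rho_m$ and $\bar\rho_m$ project on the empty and the full state. So $m_I\ne0$ exactly when $I$ contains one index from each pair $\{2k-1,2k\}$. Then $|I|=m$, and the module is real precisely for $m\equiv0,3\pmod 4$. With infinitely many generators no finite $I$ meets every pair, and the Fock representation is complex.

## 4. The types over a given measure

A Borel set of cocycles is *classifiable by countable structures* if one can assign countable structures (graphs, groups, etc.) to its members, in a Borel way, so that two representations are equivalent exactly when their structures are isomorphic. Classification by real numbers, or by countable sets of them, is a special case.

**Theorem 4.1.** *Let $\mu$ be quasi-invariant and ergodic, and let $1\le\nu\le\infty$.*

1. *If $\mu$ has an atom, then $\pi_c$ is irreducible exactly when $\nu=1$. There is then one equivalence class, of complex type.*
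2. *If $\mu$ is nonatomic and $\check\mu\not\sim\mu$, irreducible $\pi_c$ exist and are all of complex type.*
3. *If $\mu$ is nonatomic and $\check\mu\sim\mu$, there are irreducible $\pi_c$ of each of the three types.*

*In cases 2 and 3, the irreducible cocycles of complex type form a dense $G_\delta$ in $\mathcal C$. Moreover, for each type that occurs:*

- *for every $c\in\mathcal C$ and every $n$, there is an irreducible $c'\equiv_n c$ of that type;*
- *the irreducible cocycles of that type are not classifiable by countable structures.*

The proof is a category argument in each space $\mathcal C^\epsilon$. Throughout, $\epsilon\in\{0,+,-\}$, and the signs are allowed only when $\check\mu=\mu$.

**Lemma 4.2.** *For $c,c'\in\mathcal C^\epsilon$ there is $u_n(c',c)\in\mathcal G^\epsilon$, continuous in $c'$, such that*
$$u_n(c',c)\cdot c\equiv_n c',\qquad u_n(c,c)=1.$$
*In particular, every $\mathcal G^\epsilon$-orbit is dense in $\mathcal C^\epsilon$.*

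*Proof.* Let $p(x)$ be obtained from $x$ by replacing each of its first $n$ coordinates by $x_{n+1}$. Then $p$ is constant on $\Delta_n$-orbits and commutes with $x\mapsto\check x$. Put
$$u(x)=c'(x,p(x))\,c(p(x),x).$$
The cocycle identity gives $u(x)c(x,y)u(y)^{-1}=c'(x,y)$ whenever $x+y\in\Delta_n$. For $\epsilon=\pm$, the two signs $\chi^\pm(x+p(x))$ cancel, so $\overline{u(\check x)}=u(x)$. On each of finitely many cylinders, $u$ is a fixed word in translates of the $c_k$ and $c_k'$. This gives continuity. ∎

From now on $\mu$ is nonatomic. Let $\mathcal B_n$ be the σ-algebra of Borel sets invariant under $\Delta_n$ and under $x\mapsto\check x$. These maps generate a finite group, so $\mu$ is nonatomic on $\mathcal B_n$. Lyapunov's theorem says that a nonatomic measure with values in $\mathbb R^d$ has convex range. Applying it repeatedly gives:

(4.3) *Given finitely many integrable functions $g$ and an integer $r\geq 1$, one can partition $X$ into $r$ sets $E\in\mathcal B_n$ such that $\int_Eg\,d\mu=\frac1r\int_Xg\,d\mu$ for each $E$ and each $g$.*

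If $v\in\mathcal G$ is $\Delta_n$-invariant and either $v$ or $c$ is scalar, then $v\cdot c\equiv_n c$. We use this in each of the next three lemmas.

**Lemma 4.4.** *The irreducible cocycles form a dense $G_\delta$ in $\mathcal C^\epsilon$.*

*Proof.* For unit vectors $f,g\in V$ and $t>0$, consider the open set
$$O(f,g,t)=\{c\in\mathcal C^\epsilon:\ \|\pi_c(b)f-g\|<t\ \text{ for some } b\in B,\ \|b\|\le1\}.$$
Intersect these sets over rational $t$ and over $f,g$ in a countable dense subset of the unit sphere. By Kaplansky's density theorem, the intersection is the set of irreducible cocycles. So it suffices to find, for given $c\in\mathcal C^\epsilon$ and $n$, a cocycle $c'\equiv_nc$ in $O(f,g,t)$.

Let $w=u_n(c,c^\epsilon)$. Choose unit vectors $f',g'$ within $t/3$ of $w^{-1}f,w^{-1}g$, with values in a finite-dimensional coordinate subspace $\mathbb C^m\subset K$. Let $\Gamma$ be the group of signed permutation matrices of $\mathbb C^m$, extended to $K$ by the identity. It consists of real matrices and is irreducible on $\mathbb C^m$.

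Apply (4.3) to the entries of the matrices $f'(x)f'(x)^*$ and $g'(x)g'(x)^*$, obtaining a partition $(E_\gamma)_{\gamma\in\Gamma}$. Let $v=\gamma$ on $E_\gamma$. Then $v\in\mathcal G^\epsilon$, and $f''=v^{-1}f'$ satisfies
$$\int f''f''^*\,d\mu=\frac1{|\Gamma|}\sum_{\gamma}\gamma^{-1}\Big(\int f'f'^*\,d\mu\Big)\gamma=\frac1m\,1_m .$$
The same holds for $g''=v^{-1}g'$.

Thus the $m$ coordinates of $\sqrt m\,f''$ are orthonormal in $L^2(\mu)$, and so are those of $\sqrt m\,g''$. Hence a contraction in $\mathcal L(L^2(\mu))\otimes1=\pi_{c^\epsilon}(B)''$ sends $f''$ to $g''$. By Kaplansky's theorem, $\|\pi_{c^\epsilon}(b)f''-g''\|<t/3$ for some contraction $b\in B$.

Take $c'=wv\cdot c^\epsilon$. Then $c'\equiv_nw\cdot c^\epsilon\equiv_nc$, and $\|\pi_{c'}(b)f-g\|<t$. ∎

Fix a unit vector $f\in V$.

**Lemma 4.5.** *Each unitary equivalence class is meager in $\mathcal C^\epsilon$.*

*Proof.* Let $\omega_c(b)=\langle\pi_c(b)f,f\rangle$. As $c$ runs over one class, the $\omega_c$ are vector states of one representation, so they form a norm-separable set. The class is therefore covered by countably many closed sets of the form $\{c:\|\omega_c-\psi\|\le1/2\}$.

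Suppose one of these has interior. By Lemma 4.4 it contains, for some irreducible $c$ and some $n$, every $c'\equiv_nc$ in $\mathcal C^\epsilon$. By (4.3) there is a $\mathcal B_n$-measurable function $v=\pm1$ with $\langle vf,f\rangle=0$. Then $v\in\mathcal G^\epsilon$ and $v\cdot c\equiv_nc$. But $\omega_{v\cdot c}$ and $\omega_c$ come from orthogonal vectors of the irreducible representation $\pi_c$. Their distance is $2$, a contradiction. ∎

**Lemma 4.6.** *The irreducible cocycles of complex type form a dense $G_\delta$ in $\mathcal C$.*

*Proof.* By Theorem 3.2, $m_I(c)$ is an infimum of continuous functions of $c$. So $\{c:m_I(c)\ge t\}$ is closed, and it suffices to show that it has empty interior for $t>0$.

Otherwise it contains an irreducible $c$ and all $c'\equiv_nc$, for some $n$ with $I\subset\{1,\dots,2n\}$. Since $m_I(c)>0$, an antiunitary $S$ commutes with $\pi_c(A)$. By (4.3), choose a $\mathcal B_n$-measurable function $s=\pm1$ with
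$$\langle sS\pi_c(e_I)f,f\rangle=0.$$
Let $v=s$ on $\{x_{n+1}=0\}$ and $v=1$ elsewhere, so that $v\check v=s$. Then $c'=v\cdot c\equiv_nc$, and $\pi_{c'}(e_I)=\pi_c(e_I)$. The antiunitary $vSv=sS$ commutes with $\pi_{c'}(A)$. By the proof of Theorem 3.2, $m_I(c')=0$, a contradiction. ∎

A continuous action of a Polish group on a Polish space is *turbulent* if all orbits are dense and meager and the following holds. For every point $c$, open set $\mathcal U\ni c$ and neighborhood $\mathcal W$ of the identity, the points reached from $c$ by finitely many steps from $\mathcal W$, without leaving $\mathcal U$, form a somewhere dense set.

Hjorth's theorem [Hj, Theorem 3.18] says that, for a turbulent action, an invariant Baire measurable assignment of countable structures is constant up to isomorphism on a comeager set.

**Lemma 4.7.** *The action of $\mathcal G^\epsilon$ on $\mathcal C^\epsilon$ is turbulent.*

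*Proof.* The orbits are dense and meager by Lemmas 4.2 and 4.5. Given $c,\mathcal U,\mathcal W$, shrink $\mathcal U$ so that membership depends only on the first $n$ terms of a cocycle. The $c'\in\mathcal U$ with $w=u_n(c',c)\in\mathcal W$ form a neighborhood of $c$. We show that each of them is a limit of reachable points.

For $m\ge n$ put $v=w^{-1}u_m(c',c)$, so that $v\cdot c\equiv_nc$. Choose increasing sets $E_t\in\mathcal B_n$ with $\mu(E_t)=t$, for $0\le t\le1$. Let $v_t=v$ on $E_t$ and $v_t=1$ elsewhere. This is a continuous path in $\mathcal G^\epsilon$ from $1$ to $v$, and $v_t\cdot c\equiv_nc$ for all $t$. So $v\cdot c$ is reachable.

One more step, by $w$, reaches $u_m(c',c)\cdot c\equiv_mc'$, which lies in $\mathcal U$. Now let $m\to\infty$. ∎

*Proof of Theorem 4.1.* If $\mu$ has an atom $x_0$, it is concentrated on $x_0+\Delta$. Then $c=u\cdot1$ with $u(x)=c(x,x_0)$, so $\pi_c$ is a sum of $\nu$ copies of one irreducible representation. Since $\check x_0\notin x_0+\Delta$, we have $\check\mu\not\sim\mu$, and the type is complex.

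In the nonatomic case, assertions 2 and 3 and the genericity of the complex type follow from (2.3) and Lemmas 4.4 and 4.6. Lemma 4.2 with $\epsilon=0$ shows that every equivalence class contains a cocycle agreeing with a given one in its first $n$ terms.

Finally, each type that occurs is comeager in the corresponding $\mathcal C^\epsilon$. By Lemma 4.7 and Hjorth's theorem, a classification by countable structures would make one equivalence class comeager there. This contradicts Lemma 4.5. ∎

It follows that the quantifier over $I$ and the limit in Theorem 3.2 cannot be replaced by a single limit.

**Corollary 4.8.** *In case 3, the real cocycles and the quaternionic cocycles each form an $F_\sigma$ set, but not a $G_\delta$ set, in the space of irreducible cocycles. The function equal to $1,0,-1$ on the three types is not a pointwise limit of continuous functions.*

*Proof.* The two sets are $F_\sigma$ by Theorem 3.2. They are dense and meager, hence not $G_\delta$. The function is nowhere continuous, whereas a pointwise limit of continuous functions on a Polish space has points of continuity. ∎

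## 5. The types of a real C\*-algebra

From here on, $A$ is any separable unital real C\*-algebra, and $B=A\oplus iA$ is its complexification, with conjugation $b\mapsto\bar b$. Types are defined as in §1.

We recall from [D, 4.1.10] that if the image of an irreducible representation of $B$ contains a nonzero compact operator, then it contains all of them, and the representation is determined up to equivalence by its kernel. Call such kernels *elementary*.

**Theorem 5.1.** *Let $\mathfrak p$ be a primitive ideal of $B$.*

1. *If $\bar{\mathfrak p}\ne\mathfrak p$, all irreducible representations with kernel $\mathfrak p$ are of complex type.*
2. *If $\bar{\mathfrak p}=\mathfrak p$ is elementary, there is only one, and it is real or quaternionic.*
3. *If $\bar{\mathfrak p}=\mathfrak p$ is not elementary, it is the kernel of continuum many inequivalent irreducible representations of each of the three types.*

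We first translate the problem to real Hilbert spaces. Tensor products and commutants are now taken over $\mathbb R$. The bicommutant theorem and Kaplansky's density theorem hold there, as one sees by complexifying and taking real parts.

Let $V$ be an irreducible $B$-module. Split an operator commuting with $A$ into its linear and antilinear parts. By Schur's lemma, the commutant $\mathcal D$ of $A$ on $V$ is $M_2(\mathbb R)$, $\mathbb C$ or $\mathbb H$, according as the type is real, complex or quaternionic. In these three cases put, respectively,
$$(U,\mathbb D)=(\{v:Sv=v\},\ \mathbb R),\qquad(V,\mathbb C),\qquad(V,\mathbb H).$$
Then $U$ is an $A\otimes\mathbb D$-module in which $A'=\mathbb D$.

Conversely, every such module gives an irreducible $B$-module of the corresponding type. One complexifies if $\mathbb D=\mathbb R$, and uses $i\in\mathbb D$ as the complex structure otherwise. This is a bijection on equivalence classes, because a unitary intertwiner can be multiplied by a phase so that it also intertwines the antiunitaries.

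Call a representation *essential* if no nonzero element acts as a compact operator. If $M$ is a full matrix algebra over $\mathbb R$ or $\mathbb H$ and $R$ is unital, every ideal of $R\otimes M$ has the form $J\otimes M$. Hence a representation of $R\otimes M$ is essential as soon as its restriction to $R$ is.

A *state* of a real C\*-algebra $R$ is a positive unital functional $\varphi:R\to\mathbb R$ with $\varphi(b^*)=\varphi(b)$. For separable unital $R$, the states form a compact metrizable convex set $\Sigma(R)$ in the weak\* topology. We write $(\pi_\varphi,\xi_\varphi)$ for the GNS construction, and $\omega_\eta$ for the state of a unit vector $\eta$. The following is the real form of a lemma of Glimm [Gl].

**Lemma 5.2.** *Let a separable unital real C\*-algebra $R$ act essentially on a separable real Hilbert space. Then every state of $R$ is the limit of $\omega_{\eta_n}$ for some weakly null sequence of unit vectors $\eta_n$.*

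*Proof.* The set $E$ of such limits is closed, by a diagonal argument.

It is also convex. Given two sequences $\eta_n,\zeta_n$, pass to a subsequence of the second so that $\langle b\eta_n,\zeta_n\rangle\to0$ for all $b\in R$. Then normalize $\sqrt t\,\eta_n+\sqrt{1-t}\,\zeta_n$.

Let $h=h^*\in R$, and let $\lambda$ be the maximum of its spectrum. The spectral projections of $h$ for the intervals $(\lambda-t,\lambda]$ have infinite rank, since the action is essential. So some $\psi\in E$ has $\psi(h)=\lambda$, which is at least $\varphi(h)$ for every state $\varphi$. By the Hahn–Banach theorem, $E=\Sigma(R)$. ∎

*Proof of Theorem 5.1.* The conjugate of a representation with kernel $\mathfrak p$ has kernel $\bar{\mathfrak p}$. This gives 1 and 2.

In case 3 we divide by $\mathfrak p$, and so assume that $B$ has an essential irreducible module $V$. Fix any $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$, unrelated to the type of $V$, and put $R=A\otimes\mathbb D$. We shall show that, for a generic $\varphi\in\Sigma(R)$, the representation $\pi_\varphi$ is faithful and $\pi_\varphi(A)'=\mathbb D$.

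Let $d_1,\dots,d_s$ be the standard basis of $\mathbb D$. The only state of $\mathbb D$ is the real part, so the vectors $d_j\xi_\varphi$ are orthonormal. Let $p_\varphi$ be the projection on their span. For $a\in A$, the quantity
$$N_\varphi(a):=\|p_\varphi a\xi_\varphi\|^2=\sum_{j=1}^s\varphi(a\otimes d_j^*)^2$$
is continuous in $\varphi$.

*Step 1: approximation of a state.* On $W=V\otimes\mathbb R^4$ the commutant of $A$ is $M=M_4(\mathcal D)$, and $A\otimes M$ acts essentially. We have
$$\mathbb D\subset\mathbb H\subset M_4(\mathbb R)\subset M.$$
Let $\tau$ be the normalized real trace of $M$, and let $\mathcal E:M\to\mathbb D$ be the $\tau$-orthogonal projection. It is a conditional expectation. Extend the $d_j$ to a $\tau$-orthonormal basis $d_1,\dots,d_r$ of $M$.

Given $\varphi\in\Sigma(R)$, apply Lemma 5.2 to the state $\varphi\circ(\mathrm{id}\otimes\mathcal E)$ of $A\otimes M$. We get a weakly null sequence of unit vectors $\eta_n\in W$. The restrictions $\psi_n$ of $\omega_{\eta_n}$ to $R$ converge to $\varphi$.

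The limit state equals $\tau$ on $M$. So the Gram matrix of $d_1\eta_n,\dots,d_r\eta_n$ tends to the identity. For large $n$, therefore, $\eta_n$ is separating for $M=A'$, and hence cyclic for $A$.

Let $q_n$ be the projection on $M\eta_n$. It belongs to $M'=A''$. The number $\langle a\eta_n,d_j\eta_n\rangle$ tends to $\varphi(a\otimes d_j^*)$ for $j\le s$, and to $0$ for $j>s$. Consequently
$$\|q_na\eta_n\|^2-N_{\psi_n}(a)\longrightarrow0\qquad(a\in A).\tag{5.3}$$

*Step 2: the generic state.* Consider the following conditions on $\varphi$, for a finite set $F\subset A$, a number $t>0$ and an element $0\ne b\in R$:

- (a) some $h\in A$ with $0\le h\le1$ satisfies $|\varphi(a^*ha)-N_\varphi(a)|<t$ for all $a\in F$;
- (b) each $d_j\xi_\varphi$, $j\le s$, is at distance less than $t$ from $A\xi_\varphi$;
- (c) $\|\pi_\varphi(b)\|>\|b\|/2$.

Each condition defines an open subset of $\Sigma(R)$. These subsets are dense, because they contain the states $\psi_n$ of Step 1 for large $n$. For (a), use (5.3) and approximate $q_n$ by Kaplansky's theorem. For (b) and (c), use that $\eta_n$ is cyclic for $A$ in the faithful module $W$.

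Let $F$ run over the finite subsets of a countable dense subset of $A$, let $t$ be rational, and let $b$ run over a countable dense subset of $R\setminus\{0\}$. All the conditions then hold on a dense $G_\delta$ set $\Omega$.

Let $\varphi\in\Omega$. By (c), $\pi_\varphi$ is faithful. By (b), $\xi_\varphi$ is cyclic for $A$. By (a), a weak cluster point of the elements $h$ has the same quadratic form as $p_\varphi$ on a dense set, so $p_\varphi\in\pi_\varphi(A)''$. If $T$ commutes with $A$, then
$$T\xi_\varphi=p_\varphi T\xi_\varphi=d\,\xi_\varphi\qquad\text{for some }d\in\mathbb D,$$
and $T=d$ by cyclicity. Thus $\varphi$ gives a faithful irreducible $B$-module of the prescribed type.

*Step 3: inequivalence.* In Step 1, $\|q_n\eta_m\|\to0$ as $m\to\infty$. Evaluating at $2q_n-1$ and using Kaplansky's theorem, we get $\|\psi_n-\psi_m\|\to2$. So every nonempty open subset of $\Sigma(R)$ has norm diameter $2$.

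The closed sets
$$\{(\varphi,\psi):\ \|\psi-\varphi(b^*\,\cdot\,b)\|\le1/2\},\qquad b\in R,$$
are therefore nowhere dense. Countably many of them cover all pairs with $\pi_\varphi\cong\pi_\psi$. By Mycielski's theorem [Ke1, 19.1], a meager relation on a nonempty perfect Polish space admits a Cantor set of pairwise unrelated points. Applied to $\Omega$, this finishes the proof. ∎

**Corollary 5.4.** *Let $G$ be a countably infinite group whose nontrivial conjugacy classes are infinite. Then $G$ has continuum many inequivalent irreducible unitary representations of each type, all weakly equivalent to the regular representation.*

*Proof.* The algebra $B=C_r^*(G)$ is the complexification of the closed real span of $G$. Its nonzero ideals are weakly dense in the $\mathrm{II}_1$ factor of $G$. So $B$ is prime and, being separable, primitive [Pe, 4.3.6]. The ideal $0$ is not elementary, since a projection $e\neq0$ with $eBe=\mathbb Ce$ would be minimal in the factor. ∎

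This applies, for instance, to the group of finite permutations of $\mathbb N$, although all irreducible representations of the finite symmetric groups are real.

## 6. Type as a complete invariant

An automorphism of $A$ is *approximately inner* if it is a pointwise norm limit of conjugations by unitaries of the real algebra $A$. We extend automorphisms complex-linearly to $B$.

**Theorem 6.1.** *Let $A$ be a separable unital real C\*-algebra, and let $\pi_0,\pi_1$ be irreducible representations of its complexification. There is an approximately inner automorphism $\alpha$ of $A$ with $\pi_0\circ\alpha\cong\pi_1$ if and only if $\pi_0$ and $\pi_1$ have the same kernel and the same type.*

The complexified Clifford algebra is simple, unital and infinite-dimensional. So Theorems 5.1 and 6.1 give:

**Corollary 6.2.** *The automorphism group of the completed real Clifford algebra has exactly three orbits on the equivalence classes of irreducible spinors. They are the three types.*

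We use the following result [KOS, Lemma 4.2], which rests on work of Haagerup.

*Let $\sigma$ be a nondegenerate representation of a complex C\*-algebra $B$, with $\sigma(B)''$ injective. Then there is a net of tensors $\sum x_i\otimes x_i^*$ in the convex hull of $\{x\otimes x^*:\|x\|\le1\}$ such that $\sigma(\sum x_ix_i^*)\to1$ σ-weakly and, for each $a\in B$,*
$$\sum ax_i\otimes x_i^*-\sum x_i\otimes x_i^*a\longrightarrow0$$
*in the projective tensor norm.*

In the next two lemmas, $U$ is an $A\otimes\mathbb D$-module with $A'=\mathbb D$, $\xi\in U$ is a unit vector, and $F\subset A$ is finite.

**Lemma 6.3.** *For $\kappa>0$ there are $y_1,\dots,y_l\in A$ such that the map $\Phi(b)=\sum y_iby_i^*$ satisfies*
$$\Phi(1)\le1,\qquad\|\Phi(1)\xi-\xi\|<\kappa,\qquad\|[a,\Phi(b)]\|\le\kappa\|b\|\quad(a\in F,\ b\in A).$$

*Proof.* On $\mathbb C\otimes U$ the commutant of $B$ is finite-dimensional, so the result just quoted applies. It gives a map $\Psi(b)=\sum x_ibx_i^*$ on $B$ with $\Psi(1)\le1$, with $\langle\Psi(1)\xi,\xi\rangle>1-\kappa^2$, and with the required commutator bound.

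Write $x_i=x_i'+ix_i''$ with $x_i',x_i''\in A$. For $b\in A$, the real part of $\Psi(b)$ is
$$\Phi(b)=\sum\big(x_i'\,b\,{x_i'}^*+x_i''\,b\,{x_i''}^*\big).$$
Taking real parts is positive and contractive, and commutes with multiplication by $A$. So $\Phi$ inherits the three properties of $\Psi$. Finally,
$$\|(1-\Phi(1))\xi\|^2\le\langle(1-\Phi(1))\xi,\xi\rangle<\kappa^2.\qquad∎$$

**Lemma 6.4.** *Suppose that the image $R$ of $A\otimes\mathbb D$ on $U$ contains no nonzero compact operator. For $t>0$, let $\mathcal U$ be the set of unitaries $u\in A$ with $\|[u,a]\|<t$ for all $a\in F$. Then the closure of $\{\omega_{u\xi}:u\in\mathcal U\}$ is a neighborhood of $\omega_\xi$ in $\Sigma(R)$.*

*Proof.* Suppose not. By Lemma 5.2 and a diagonal argument, there is a weakly null sequence of unit vectors $\eta_n$ such that $\omega_{\eta_n}\to\omega_\xi$ and no $\omega_{\eta_n}$ lies in that closure. We reach a contradiction by showing that $\eta_n$ is in the norm closure of $\mathcal U\xi$ for large $n$.

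Choose $0<\kappa<1/10$ with $(10\|a\|+5)\kappa<t$ for all $a\in F$. Take $y_i$ and $\Phi$ from Lemma 6.3.

*Step 1: an operator of finite rank.* Let $L=\sum_i\mathbb D\,y_i^*\xi$, and let $p$ be the projection on $L$. Choose $b_k\in R$ so that the vectors $d_jb_k\xi$ form an orthonormal basis of $L$. Define $W_n=0$ on $L^\perp$, and
$$W_n(d\,b_k\xi)=d\,b_k\eta_n\qquad(d\in\mathbb D).$$
Then $W_n\in\mathbb D'=A''$, and in norm
$$W_n^*W_n\to p,\qquad pW_n\to0,\qquad W_ny_i^*\xi-y_i^*\eta_n\to0.$$
The first and third limits hold because $\|b\eta_n\|\to\|b\xi\|$ for every $b\in R$. The second holds because $\eta_n\to0$ weakly.

Hence the skew operator $k_n=W_n-W_n^*$ has norm less than $3$ for large $n$, and
$$k_ny_i^*\xi-y_i^*\eta_n\to0,\qquad k_ny_i^*\eta_n+y_i^*\xi\to0.$$

*Step 2: an almost central rotation.* By Kaplansky's theorem, the last two limits also hold for some skew elements $h_n\in A$ with $\|h_n\|\le3$, in place of $k_n$. Put $g_n=\Phi(h_n)$. It is skew, it satisfies $\|[a,g_n]\|\le3\kappa$ for $a\in F$, and
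$$g_n\xi-\Phi(1)\eta_n\to0,\qquad g_n\eta_n+\Phi(1)\xi\to0.$$
Also $\|\Phi(1)\eta_n-\eta_n\|\to\|\Phi(1)\xi-\xi\|<\kappa$. So, fixing a large $n$ and dropping the index,
$$\|g\xi-\eta\|<\kappa,\qquad\|g\eta+\xi\|<\kappa.$$

The curve $z(\theta)=\cos\theta\,\xi+\sin\theta\,\eta$ therefore satisfies $\|z'-gz\|\le2\kappa$. Integrating the derivative of $e^{-\theta g}z(\theta)$ over $[0,\pi/2]$, we find that $\zeta=e^{\pi g/2}\xi$ satisfies $\|\zeta-\eta\|\le\pi\kappa$.

*Step 3: a small correction.* Write $\eta=d\zeta+\beta\zeta'$, with $d\in\mathbb D$, $\beta\ge0$, and $\zeta'$ a unit vector orthogonal to $\mathbb D\zeta$. Let $G$ be the $\mathbb D$-linear operator given by
$$G\zeta=d\zeta+\beta\zeta',\qquad G\zeta'=-\beta\zeta+d^*\zeta',$$
and equal to the identity on the orthogonal complement of $\mathbb D\zeta+\mathbb D\zeta'$. It is orthogonal. On $\mathbb D\zeta+\mathbb D\zeta'$ we have $G+G^*=2\cos\theta$, where $\theta$ is the angle between $\zeta$ and $\eta$. Thus $G=e^k$ for a skew $k\in A''$ with
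$$\|k\|=\theta\le\tfrac\pi2\|\zeta-\eta\|<5\kappa.$$

Approximate $k$ strongly by skew elements $h\in A$ with $\|h\|\le5\kappa$, and put $u=e^he^{\pi g/2}$. Then $u\xi$ comes arbitrarily close to $\eta$. For $a\in F$,
$$\|[u,a]\|\le\|[h,a]\|+\tfrac\pi2\|[g,a]\|\le(10\|a\|+5)\kappa<t,$$
so $u\in\mathcal U$. ∎

*Proof of Theorem 6.1.* An approximately inner automorphism preserves every closed ideal, and it does not change the image of $A$ in a representation. So it preserves kernel and type.

Conversely, let $\pi_0,\pi_1$ have the same kernel $\mathfrak p$ and the same type. If $\mathfrak p$ is elementary, take $\alpha=\mathrm{id}$. Otherwise, let $U_0,U_1$ be the corresponding $A\otimes\mathbb D$-modules. They have a common kernel, namely $\mathfrak p$ if $\mathbb D=\mathbb C$ and $(\mathfrak p\cap A)\otimes\mathbb D$ if not. The quotient $R$ acts essentially on both.

Fix a metric on $\Sigma(R)$ and a dense sequence $(a_j)$ in $A$. We construct unit vectors $\xi_0\in U_0$ and $\xi_1\in U_1$, and unitaries $u_n\in A$ with $u_0=u_1=1$. At stage $n$ we use the following notation:

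- $\psi_n\in\Sigma(R)$ is the state of the vector $u_n\xi_{n\bmod2}$;
- $F_n=\{a_j,\ u_na_ju_n^*:\ j\le n\}$;
- $N_n$ is an open neighborhood of $\psi_n$ of diameter at most $2^{-n}$, contained in the closure that Lemma 6.4 provides for this vector, the set $F_n$ and $t=2^{-n}$.

Choose $\xi_0$ arbitrarily. By Lemma 5.2, choose $\xi_1$ with $\psi_1\in N_0$.

Suppose that $\psi_{n+1}\in N_n$. By the choice of $N_n$, there is a unitary $w_n\in A$, commuting with $F_n$ to within $2^{-n}$, such that $u_{n+2}=w_nu_n$ gives $\psi_{n+2}\in N_{n+1}$. This continues the induction.

Put $\beta_n(a)=u_n^*au_n$. For $j\le n$,
$$\|\beta_{n+2}(a_j)-\beta_n(a_j)\|<2^{-n},\qquad\|\beta_{n+2}^{-1}(a_j)-\beta_n^{-1}(a_j)\|<2^{-n}.$$
So $\beta_{2n}$ and $\beta_{2n+1}$ converge pointwise, together with their inverses, to approximately inner automorphisms $\alpha_0$ and $\alpha_1$.

Since $\psi_n$ and $\psi_{n+1}$ both lie in $N_n$, the even and odd states have the same limit. That is,
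$$\omega_{\xi_0}\circ(\alpha_0\otimes\mathrm{id})=\omega_{\xi_1}\circ(\alpha_1\otimes\mathrm{id})\qquad\text{on }A\otimes\mathbb D.$$
Both vectors are cyclic, so $\pi_0\circ\alpha_0\cong\pi_1\circ\alpha_1$. Take $\alpha=\alpha_0\alpha_1^{-1}$. ∎
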